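\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate,1]{leftmargin=*,label=\textup{(\roman*)}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\newcommand{\Dirac}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\DeclarePairedDelimiter{\scpr}{\langle}{\rangle}

\title[A short proof of scalar curvature rigidity for products]
{A short proof of scalar curvature rigidity for products of convex hypersurfaces and even dimensional manifolds}
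\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frenck, Schick and Sch\"onlinner established scalar curvature rigidity for products of convex hypersurfaces with a manifold of nonnegative curvature operator and non-zero Euler characteristic. We give a short proof of their theorem without family index theory. It combines the index formula for a single twisted Dirac operator with one sum-of-squares identity, which also settles the equality case.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Llarull \cite{Llarull}, an area non-increasing map of non-zero degree from a closed connected spin manifold with $\scal\ge n(n-1)$ to the unit sphere $S^n$, $n\ge3$, is an isometry. Goette and Semmelmann \cite{GS} proved a corresponding result for targets with nonnegative curvature operator and non-zero Euler characteristic. The last condition provides a non-zero index, and it fails as soon as the target has a factor of odd dimension.

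\medskip

Llarull dealt with odd-dimensional spheres by multiplying with a long circle. The equality case can then be treated by extracting a limit spinor, as B\"ar--Brendle--Hanke--Wang do in \cite{BBHW}. Li--Su--Wang \cite{LSW} and B\"ar--Ziemke \cite{BZ} covered a single strictly convex hypersurface by means of spectral flow.

\medskip

For products, Lockman--Zeidler \cite{LZ} developed a Clifford-linear family index argument, which applies to strictly convex hypersurfaces and circles. Independently, Frenck--Schick--Sch\"onlinner \cite{FSS} used the Fredholm family index theorem to obtain Theorem~\ref{thm:main} below. They allow an additional factor of Goette--Semmelmann type, and they impose the area condition only on the components of the map.

\medskip

This note proves Theorem~\ref{thm:main} directly from the Atiyah--Singer and Schr\"odinger--Lichnerowicz formulas. It differs from the earlier proofs as follows.
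\begin{enumerate}[itemsep=4pt]
\item Only the numerical index of a twisted Dirac operator is used. There is no family index, Clifford-linear index or spectral flow. The reduction to even dimension in \cite{FSS}, by an auxiliary factor $S^3$, is not needed either.
\item We construct no harmonic, parallel or limit spinor on the domain. It is enough to know that a certain Hermitian matrix has a kernel somewhere above each point of the domain (Lemma~\ref{lem:index}). The rest is linear algebra in that one fibre.
\item One identity, \eqref{eq:squares}, gives the curvature estimate and its equality case for all factors alike. It replaces the trace estimate and the case distinctions of \cite{FSS}.
\item Since the area condition concerns each component separately, rigidity also requires showing that different factors stay orthogonal. This point is not discussed in \cite{FSS}. We obtain it by applying the same identity a second time.
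\end{enumerate}

\medskip

Several ingredients are borrowed. Long circles are Llarull's device, and Hao--Shi--Sun \cite{HSS} use several of them at once. The suspension map is that of \cite[Lemma~2.3]{BBHW}. Combining it with the Gauss maps gives essentially the twisting bundle of \cite{FSS}. Completing the square with the help of the Bianchi identity, and hence the substance of Lemma~\ref{lem:algebra}, is due to Goette and Semmelmann \cite[Section~1]{GS}; we include a full proof.

\section{Scalar curvature rigidity for products}

All manifolds and maps are smooth. Whenever we speak of a degree, domain and target are closed, connected, oriented and of equal dimension. A closed convex hypersurface is the smooth boundary of a convex body, with the induced metric. A linear map $A$ is \emph{area non-increasing} if $|Ax\wedge Ay|\le|x\wedge y|$ for all $x,y$. Equivalently, the product of its two largest singular values is at most $1$, so the property passes to the adjoint. A smooth map is area non-increasing if all its differentials are.

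\begin{bigthm}[Frenck--Schick--Sch\"onlinner]\label{thm:main}
Let $M=N\times S_1\times\dots\times S_k$, $k\ge1$, be a Riemannian product in which $N$ is a closed spin manifold with nonnegative curvature operator and $\chi(N)\ne0$, and each $S_i\subset\bbR^{n_i+1}$ is a closed convex hypersurface of odd dimension $n_i\ge3$. Let $(W,g)$ be a closed connected Riemannian spin manifold and let
\[
f=(f_0,f_1,\dots,f_k)\colon W\to M
\]
have non-zero degree. Suppose that every $f_i$ is area non-increasing and that $\scal_g\ge\scal_M\circ f$. Then:
\begin{enumerate}
\item $\scal_g=\scal_M\circ f$.
\item If each of $N,S_1,\dots,S_k$ satisfies $\scal>2\Ric>0$, the map $f$ is a Riemannian covering.
\end{enumerate}
\end{bigthm}

\begin{remark}
In (i), principal curvatures of the $S_i$ may vanish. The proof also applies when $N$ is a point, and when $k=0$. It therefore includes Llarull's theorem in all dimensions $n\ge3$.
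\end{remark}

\section{Proof of Theorem \ref*{thm:main}}

\noindent The index-theoretic part of the proof shows that a certain bundle endomorphism $\calK$, if it is nonnegative, has a kernel above every point of $W$. The geometric part writes $\calK$ as a sum of nonnegative terms and reads off the theorem.

\medskip

We use two textbook facts. Let $F\colon X\to Y$ be a map between closed connected Riemannian spin manifolds of the same even dimension. Let $E=E_+\oplus E_-=F^*\Sigma Y$ be the pulled back spinor bundle, with the pulled back connection. Clifford multiplication by $TX$ and by $F^*TY$ defines commuting skew-adjoint actions $c$ and $\bar c$ on $\Sigma X\otimes E$, in which unit vectors square to $-1$. We extend them to multivectors as usual, so that $c(x\wedge y)=c(x)c(y)$ for $x\perp y$.

First, the twisted Dirac operator satisfies the Schr\"odinger--Lichnerowicz formula \cite[Theorems II.8.17 and II.4.15]{LM}
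\begin{equation}\label{eq:SL}
4\Dirac_E^2=4\nabla^*\nabla+\scal_X-2\sum_{a<b}c(e_a\wedge e_b)\,\bar c\bigl(R^Y(dF e_a\wedge dF e_b)\bigr).
\end{equation}
Here $(e_a)$ is an orthonormal basis of $TX$ and $R^Y$ is the curvature operator, normalized to be the identity for the unit sphere.

Second, $\ch(\Sigma_+Y)-\ch(\Sigma_-Y)$ is the Euler class of $Y$ up to sign \cite[Proposition III.11.24]{LM}. The Atiyah--Singer formula \cite[Theorem III.13.10]{LM} therefore gives
\begin{equation}\label{eq:AS}
\ind\Dirac^+_{E_+}-\ind\Dirac^+_{E_-}=\int_X\hat A(X)\bigl(\ch E_+-\ch E_-\bigr)=\pm\deg(F)\,\chi(Y).
\end{equation}

\medskip

We apply these facts to
\[
X=W\times\bbT^k,\qquad Y=N\times S^{n_1+1}\times\dots\times S^{n_k+1},
\]
where $\bbT=\bbR/2\pi\mathbb Z$ and the spheres have radius one. We have $\chi(Y)=2^k\chi(N)\neq0$. In particular, $\dim X=\dim Y$ is even.

Let $\nu_i\colon S_i\to S^{n_i}$ be the outer unit normal. It has degree one, being homotopic to the radial projection from an interior point. Fix points $q_i\in S^{n_i}$ and a smooth non-decreasing map $\theta\colon[-\pi,\pi]\to[-\pi,\pi]$ which fixes $-\pi$, $0$ and $\pi$ and is constant near each of them. Define smooth maps
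\[
\phi_i\colon S^{n_i}\times\bbT\to S^{n_i+1},\qquad
\phi_i(z,s)=\begin{cases}
(\sin\theta(s)\,z,\ \cos\theta(s)),& s\in[0,\pi],\\
(\sin\theta(s)\,q_i,\ \cos\theta(s)),& s\in[-\pi,0].
\end{cases}
\]
A point $(z,s)$ with $z\ne-q_i$, $s\in(0,\pi)$ and $\theta'(s)>0$ is regular and is the only preimage of its image. Thus $\deg\phi_i=\pm1$, and
\[
F\colon X\to Y,\qquad F(p,t)=\bigl(f_0(p),\ \phi_1(\nu_1(f_1(p)),t_1),\ \dots,\ \phi_k(\nu_k(f_k(p)),t_k)\bigr)
\]
has degree $\pm\deg f\ne0$. By \eqref{eq:AS}, the operator $\Dirac_E$ has a non-zero kernel for every metric on $X$.

We use the metrics $g+L^2\sum_i dt_i^2$ with $L\ge1$. Their spinor bundles are identified by rescaling the torus directions of orthonormal frames. Consider the self-adjoint endomorphism
\[
\calK\coloneqq\scal_g-2\sum_{a<b}c(e_a\wedge e_b)\,\bar c\bigl(R^Y(dF e_a\wedge dF e_b)\bigr)
\]
of $\Sigma X\otimes E$, where now $(e_a)$ is an orthonormal basis of $TW$ only. It does not depend on $L$.

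\begin{lemma}\label{lem:index}
If $\calK\ge0$ on all of $X$, then for every $p\in W$ there is a $t\in\bbT^k$ with $\ker\calK_{(p,t)}\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\calK$ is positive definite along $\{p\}\times\bbT^k$. By compactness, there is a smooth function $h\ge0$ on $W$ with $h(p)>0$ and $\calK_{(q,t)}\ge h(q)$ for all $(q,t)\in X$. The lowest eigenvalue $\lambda$ of $4d^*d+h$ on $W$ is positive: as $W$ is connected, an eigenfunction with eigenvalue $\le0$ would be constant and would vanish at $p$.

Each term of the sum in \eqref{eq:SL} that is missing from $\calK$ contains a vector $dF(L^{-1}\partial_{t_i})$. Together, these terms therefore have norm at most $C/L$, with $C$ independent of $L$. Take $0\ne u\in\ker\Dirac_E$. Using \eqref{eq:SL}, and then Kato's inequality $\bigl|d|u|\bigr|\le|\nabla u|$ on each slice $W\times\{t\}$, we get
\[
0\ \ge\ \int_X\Bigl(4|\nabla u|^2+h|u|^2-\frac CL|u|^2\Bigr)\ \ge\ \Bigl(\lambda-\frac CL\Bigr)\int_X|u|^2 .
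\]
This is false for $L>C/\lambda$.
\end{proof}

The geometric part rests on a lemma in linear algebra. Let $T$ and $V$ be Euclidean vector spaces which act on a Hermitian vector space by commuting skew-adjoint Clifford multiplications $c$ and $\bar c$. Let $R\ge0$ be an algebraic curvature operator on $\Lambda^2V$, with Ricci curvature $\Ric$ and scalar curvature $\scal$. Write $R=\sum_\alpha\scpr{\omega_\alpha,\cdot\,}\,\omega_\alpha$ with $\omega_\alpha\in\Lambda^2V$. For a linear map $A\colon V\to T$, we abbreviate $(\Lambda^2A)\omega$ to $A\omega$ and put
\[
Q(A)\coloneqq\scal-2\sum_\alpha c(A\omega_\alpha)\,\bar c(\omega_\alpha).
\]
This self-adjoint operator is an affine function of $\Lambda^2A$.

\begin{lemma}\label{lem:algebra}
If $A$ is area non-increasing, then $Q(A)\ge0$. If in addition $Q(A)u=0$ for some $u\neq0$, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c(A\omega)u=-\bar c(\omega)u$ for all $\omega$ in the image of $R$;
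\item $A$ is an isometric embedding, provided that $\scal>2\Ric>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $V\ne0$. Choose an orthonormal basis $v_1,\dots,v_n$ of $V$ such that the $Av_a$ are mutually orthogonal, of lengths $\mu_1\ge\dots\ge\mu_n$. Let $K_{ab}=\sum_\alpha\scpr{\omega_\alpha,v_a\wedge v_b}^2\ge0$ be the sectional curvatures. Then
\[
\sum_\alpha|\omega_\alpha|^2=\sum_{a<b}K_{ab}=\tfrac12\scal,
\qquad
\sum_\alpha|A\omega_\alpha|^2=\sum_{a<b}\mu_a^2\mu_b^2K_{ab}.
\]
For a bivector $\xi$, the operator $c(\xi)$ is skew-adjoint and $c(\xi)^2=c(\xi\wedge\xi)-|\xi|^2$. The same holds for $\bar c$. The first Bianchi identity says that $\sum_\alpha\omega_\alpha\wedge\omega_\alpha=0$, and hence also $\sum_\alpha A\omega_\alpha\wedge A\omega_\alpha=0$. So for every $u$,
\[
\sum_\alpha|\bar c(\omega_\alpha)u|^2=\sum_\alpha|\omega_\alpha|^2|u|^2,
\qquad
\sum_\alpha|c(A\omega_\alpha)u|^2=\sum_\alpha|A\omega_\alpha|^2|u|^2 .
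\]
Expanding the squares on the right now verifies the identity
\begin{equation}\label{eq:squares}
\scpr{Q(A)u,u}=\sum_\alpha\bigl|c(A\omega_\alpha)u+\bar c(\omega_\alpha)u\bigr|^2+\sum_{a<b}K_{ab}\,(1-\mu_a^2\mu_b^2)\,|u|^2 .
\end{equation}
All terms on the right are nonnegative, which proves $Q(A)\ge0$. If $Q(A)u=0$ with $u\ne0$, they all vanish. This gives (a), and it shows that $\mu_a\mu_b=1$ whenever $K_{ab}>0$.

For (b), the inequality $\scal>2\Ric(v_1,v_1)$ means that $K_{ab}>0$ for some $2\le a<b$. Then $1=\mu_a\mu_b\le\mu_2^2\le\mu_1\mu_2\le1$, so $\mu_1=1$. The inequality $\Ric(v_n,v_n)>0$ means that $K_{an}>0$ for some $a<n$. Then $1=\mu_a\mu_n\le\mu_n$. Hence all $\mu_a$ equal $1$.
\end{proof}

We now compute $\calK$ at a point $(p,t)$. For $0\le i\le k$, let $V_i$, $R_i$ and $\scal_i$ be the tangent space, curvature operator and scalar curvature of the $i$-th factor of $M$ at $f_i(p)$. Let $A_i\colon V_i\to T_pW$ be the adjoint of $df_i$; it is area non-increasing. For $i\ge1$, the Gauss equation reads $R_i=\Lambda^2d\nu_i$, and $R_i\geq 0$ by convexity.

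Put $r_0=1$ and $r_i=\max\{\sin\theta(t_i),0\}$ for $i\ge1$. On $T_pW$, the $i$-th spherical component of $dF$ vanishes if $r_i=0$. If $r_i>0$, it equals $r_i\,d\nu_i\circ df_i$, where we view $V_i=\nu_i^\perp\subset\bbR^{n_i+1}\times\{0\}$ as a subspace of the tangent space of $S^{n_i+1}$. In this way, the $V_i$ with $r_i>0$ are mutually orthogonal subspaces of $T_{F(p,t)}Y$. They act by $\bar c$, and we write $Q_i$ for the operator $Q$ belonging to $T=T_pW$, $V=V_i$ and $R=R_i$. Since unit spheres have curvature operator $\id$, the Gauss equation gives
\[
R^Y(dFx\wedge dFy)=\sum_{r_i>0}r_i^2\,R_i(df_ix\wedge df_iy)\qquad\text{for }x,y\in T_pW .
\]
With the bivectors $\omega_\alpha$ chosen for $R_i$, we have $R_i(df_ix\wedge df_iy)=\sum_\alpha\scpr{A_i\omega_\alpha,x\wedge y}\,\omega_\alpha$. Inserting this into the definition of $\calK$ and using $\scal_M\circ f=\sum_i\scal_i$, we obtain
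\begin{equation}\label{eq:K}
\calK=(\scal_g-\scal_M\circ f)+\sum_{i=1}^k(1-r_i^2)\scal_i+\sum_{r_i>0}r_i^2\,Q_i(A_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every summand in \eqref{eq:K} is nonnegative, by the hypotheses and Lemma~\ref{lem:algebra}. Given $p\in W$, Lemma~\ref{lem:index} thus provides a $t\in\bbT^k$ and a vector $u\ne0$ in the fibre over $(p,t)$ which is annihilated by every summand. For the first summand, this is assertion (i).

Assume the hypothesis of (ii). Then $\scal_i>0$ forces $r_i=1$ for $i\geq 1$, so $Q_i(A_i)u=0$ for all $i\ge0$. By Lemma~\ref{lem:algebra}(b), each $A_i$ is an isometric embedding.

It remains to show that $A_iV_i\perp A_jV_j$ for $0\le i<j\le k$. Take any orthonormal $v_1,v_2,v_3\in V_j$ and put $x_a=A_jv_a$. As $S_j$ has positive Ricci curvature, none of its principal curvatures vanishes, and $R_j=\Lambda^2d\nu_j$ is onto. Lemma~\ref{lem:algebra}(a) then shows that the three operators
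\[
\gamma_{ab}\coloneqq c(x_a\wedge x_b)\,\bar c(v_a\wedge v_b),\qquad 1\le a<b\le3,
\]
satisfy $\gamma_{ab}u=-\bar c(v_a\wedge v_b)^2u=u$. Conjugation by $\gamma_{ab}$ fixes $\bar c(v)$ for $v\in V_i$. It takes $c(x)$ to $c(\rho_{ab}x)$, where $\rho_{ab}$ is $-\id$ on the span of $x_a,x_b$ and $\id$ on its orthogonal complement. Therefore
\[
Q_i(\rho_{ab}A_i)u=\gamma_{ab}\,Q_i(A_i)\,\gamma_{ab}^{-1}u=0 .
\]
Let $P$ be the orthogonal projection of $T_pW$ onto $\{x_1,x_2,x_3\}^\perp$. Comparing signs in an orthonormal basis extending $x_1,x_2,x_3$ shows that
\[
\Lambda^2P=\tfrac14\bigl(\id+\Lambda^2\rho_{12}+\Lambda^2\rho_{13}+\Lambda^2\rho_{23}\bigr).
\]
Since $Q_i(A)$ is affine in $\Lambda^2A$, it follows that $Q_i(PA_i)u=0$. The map $PA_i$ is area non-increasing, so Lemma~\ref{lem:algebra}(b) applies to it as well and gives $|PA_iv|=|v|=|A_iv|$ for all $v\in V_i$. Hence $A_iV_i$ is orthogonal to $x_1$, which was an arbitrary unit vector of $A_jV_j$.

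Thus the adjoint of $df_p$, which restricts to $A_i$ on $V_i$, is an isometric embedding. As $\dim W=\dim M$ and $p$ was arbitrary, $f$ is a local isometry. A local isometry from a closed manifold to a connected one is a Riemannian covering.
\end{proof}

\end{document}
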